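\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title[Non-density and the Hodge index theorem]
{Non-density in a power of an elliptic curve\\ via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $V$ be a transverse subvariety of dimension $d$ of a power of an elliptic
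curve without C.M. A theorem of Viada says that the points of $V$ of bounded
height which lie within an effective distance $\varepsilon$ of a subgroup of
codimension $d+1$, translated by a group $\Gamma$ of finite rank, are not
Zariski dense. For $\Gamma=0$ weak transversality suffices. We give a short
proof of both statements.

The original proof depends on Galateau's nearly optimal Bogomolov bound. Ours
assumes no form of the Bogomolov Conjecture: its arithmetic inputs are Zhang's
inequality and the Hodge index inequality, each applied once on $V\times V$. In
the transverse case the resulting $\varepsilon$ is an inverse polynomial in
$\deg V$ and the height bound, and is independent of $\Gamma$.

\section{Introduction}

Varieties and points are taken over $\Qb$. Let $E$ be an elliptic curve without
C.M. and let $V\subsetneq E^g$ be an irreducible subvariety of dimension $d$.
One calls $V$
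\begin{itemize}
\item transverse, when no translate of a proper algebraic subgroup contains it;
\item weak-transverse, when no proper algebraic subgroup contains it.
\end{itemize}
Let $\|\cdot\|$ be the N\'eron--Tate semi-norm on $E^g$ and let
$\Gamma\subset E^g$ be a subgroup of finite rank. With the notation of
\cite{V09}, put
$$\cO_\varepsilon=\{\xi\in E^g:\|\xi\|\le\varepsilon\},\qquad
\Gamma_\varepsilon=\Gamma+\cO_\varepsilon,\qquad V_K=V\cap\cO_K,$$
and, for $F\subset E^g$,
$$S_r(V_K,F)=V_K\cap\bigcup_{\operatorname{cod}B\ge r}(B+F),$$
the union being over abelian subvarieties $B$. We prove the following result.

\begin{thm}[Viada \cite{V09}, Theorem 1.1]\label{main}
Given $K\ge0$, there is an effective $\varepsilon>0$ with the following
properties.
\begin{enumerate}
\item For $V$ weak-transverse, $S_{d+1}(V_K,\cO_\varepsilon)$ is not Zariski
dense in $V$.
\item For $V$ transverse, $S_{d+1}(V_K,\Gamma_\varepsilon)$ is not Zariski
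dense in $V$.
\end{enumerate}
\end{thm}

In part ii.\ our proof gives in addition the value
\begin{equation}\label{eps}
\varepsilon=\bigl(c\,(K+1)\deg V\bigr)^{-C},
\end{equation}
with $c=c(E,g)$ and $C=C(g)$ effective. The value found in \cite{V09} depends
also on $\Gamma$.

Viada extends her method for curves \cite{V08}. She approximates subgroups by
Dirichlet's theorem, reduces to varieties with finite stabilizer, and applies
Galateau's theorem \cite{Gal} to auxiliary varieties of large degree. The nearly
optimal exponent in that theorem is essential to her argument. For
$\varepsilon=0$, Habegger and Pila \cite[Theorem 1.3]{HP} proved non-density at
bounded height in every abelian variety, by o-minimal point counting. The recent
preprint \cite{OAI} on the abelian Zilber--Pink Conjecture removes the height
bound. Its auxiliary sequence theorem, in the case of a single bounded height
scale, also implies part i.\ for some unspecified $\varepsilon$. That proof goes
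by contradiction along a sequence. It uses Ax's theorem, an induction through
quotients, and a comparison of two measures by Yuan's bigness method.

We keep the outer scheme of \cite{V09}: the set is covered by finitely many
sets, and each of these is shown to be non-dense. We describe a subgroup by an
orthogonal projector $P$ of rank $d+1$, and we bound $\|Px\|$ from below with a
constant that does not see the denominators of $P$. The finite covering is then
a matter of compactness. For the lower bound we expand the height of $V\times V$,
for the polarization $P+t(1-P)$, into non-negative mixed intersection numbers,
and we estimate just one of them. The Hodge index inequality bounds it from
below in terms of the difference of two measures. These measures do differ:
within distance $r$ of the diagonal, one has mass at least of order $r^{2d}$ and
the other at most of order $r^{2d+2}$.

Several of these ideas have a history. Comparing two measures along the diagonal
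by means of a difference map goes back to Ullmo \cite{Ull} and Zhang \cite{Z98}.
David and Philippon \cite{DP} gave quantitative versions of their theorem, and a
comparison along the diagonal is also the basis of the bounded scale in
\cite{OAI}. For curves, the use of the Hodge index theorem to bound heights by a
Dirichlet energy is explained by Chambert-Loir \cite{CL}. Compactness in a space
of real homomorphisms appears in Habegger \cite{Hab} and in DeMarco and Mavraki
\cite{DM}. The polarization $P+t(1-P)$ takes over the role of the isogeny $\Phi$
of \cite[Section 4]{V09}. The point of the present note is the passage to a
single mixed intersection number. It treats all $V$ and $P$ in the same way and
keeps the constants effective.

Section \ref{prel} contains the notation and the quoted results. Section
\ref{steps} lists the steps of the proof and carries out the two elementary
ones. The lower bound is proved in Section \ref{core}, and Section \ref{end}
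puts the steps together.

\section{Preliminaries}\label{prel}

\subsection{Heights and morphisms}
Let $L_0=\cO_E(0)$ and let $h$ be its N\'eron--Tate height. It defines a scalar
product on $\cH=E(\Qb)\otimes\Q=E(\Qb)/E_{\rm Tor}$, with
$\langle x,x\rangle=h(x)$. We denote a point and its class in $\cH$ by the same
letter, and we use $\|x\|^2=\sum h(x_l)$ on $E^g$. The semi-norm of \cite{V09}
agrees with this one up to explicit factors, which do not affect Theorem
\ref{main}.

Since $E$ has no C.M., the morphisms of groups $E^g\to E$ are the vectors
$u\in\Z^g$. Thus $V$ is transverse if and only if no $u\ne0$ is constant on $V$.
A rational matrix $A$ acts on $\cH^g$, and $\|Ax\|\le|A|\,\|x\|$, where
$|\cdot|$ is the Euclidean operator norm. By a \emph{projector} we mean the
matrix of the orthogonal projection of $\Q^g$ onto a subspace of dimension
$d+1$.

\subsection{Weak-transverse varieties}\label{weak}
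The following normalization is that of \cite[Section 2]{V09}. Let
$V'\subset E^n$ be weak-transverse. Let $s$ be the rank of the lattice of those
$u\in\Z^n$ which are constant on $V'$, and let $g=n-s$. Choose a non-singular
integral matrix $\phi$ whose last $s$ rows are a basis of this lattice. Then
$$\phi(V')=V\times p\subset E^g\times E^s,$$
and no non-zero $u\in\Z^g$ is constant on $V$. The coordinates of $p$ are
independent in $\cH$, because $V'$ is weak-transverse. The isogeny $\phi$ is
finite, preserves the codimension of subgroups, and multiplies norms by at most
$|\phi|$. So it suffices to prove Theorem \ref{main} i.\ for $V\times p$.

The height pairing matrix of the coordinates of $p$ is positive definite. From
its least eigenvalue one computes $\kappa\in(0,1]$ such that
\begin{equation}\label{kappa}
\|u(p)\|\ge\kappa|u|\qquad(u\in\Q^s).
\end{equation}

\subsection{Adelic line bundles}\label{adelic}
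Let $X$ be a geometrically integral projective variety of dimension $n$ over a
number field $k$. We use adelic $\Q$-line bundles $\ol N$ as in \cite{Z95,YZ},
written additively, and drop the bar for the underlying bundle. Heights and
arithmetic intersection numbers are divided by $[k:\Q]$. The \emph{essential
minimum} $\ess(X,\ol N)$ is the supremum of the reals $a$ such that
$\{h_{\ol N}\le a\}$ is not Zariski dense in $X$.

Recall that $\ol N$ is \emph{nef} if its metric is a uniform limit of metrics
given by nef Hermitian models, and \emph{integrable} if it is a difference of
nef bundles. The intersection number of $n+1$ nef adelic bundles is non-negative
\cite[Proposition 2.3]{Mor00}.

Suppose that $X$ lies in a smooth variety. Let $f=(f_\sigma)_{\sigma:k\to\C}$ be
a family of smooth real functions on the complex points of the latter, invariant
under complex conjugation. The trivial bundle with
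$\|1\|_\sigma=\exp(-f_\sigma)$ is an integrable bundle $\ol\cO(f)$ with
curvature $dd^cf$, and
\begin{equation}\label{Of}
\ol\cO(f)\cdot\ol N_1\cdots\ol N_n=\frac1{[k:\Q]}\sum_\sigma
\int_{X_\sigma(\C)}f_\sigma\,c_1(\ol N_1)\cdots c_1(\ol N_n).
\end{equation}

\begin{thm}[Zhang \cite{Z95}, Theorem 1.10]\label{zhang}
If $\ol N$ is nef and $N$ is ample, then
$$\ess(X,\ol N)\ge\frac{\ol N^{\,n+1}}{(n+1)N^n}.$$
\end{thm}

\begin{thm}[Hodge index inequality; Yuan and Zhang \cite{YZ}, Theorem 1.3]
\label{hodge}
Let $\ol\Theta=\ol N_1\cdots\ol N_{n-1}$ with all $\ol N_l$ nef, and suppose
that $N\cdot\Theta>0$ for some nef $\ol N$. If $\ol M$ is integrable and
$M\cdot\Theta=0$, then $\ol M^{\,2}\cdot\ol\Theta\le0$.
\end{thm}

The inequality originates with Faltings, Hriljac and Moriwaki \cite{Mor96}. In
\cite{YZ} it is stated for $X$ normal and all $N_l$ big. To obtain the form
above, pull back to the normalization and replace $\ol N_l$ by
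$\ol N_l+t\ol H$, with $\ol H$ nef and $H$ ample. Call the new product
$\ol\Theta_t$, replace $\ol M$ by
$\ol M-\frac{M\cdot\Theta_t}{N\cdot\Theta_t}\ol N$, and let $t\to0$.

\subsection{Bundles attached to symmetric matrices}\label{LQ}
Symmetric line bundles on abelian varieties carry canonical adelic metrics,
compatible with sums and homomorphisms \cite{Z95}. The canonical $\ol L_0$ is
nef. By the theorem of the cube there is a linear map $Q\mapsto\ol L_Q$ on
rational symmetric $g\times g$ matrices such that
$\ol L_{uu^{T}}=u^*\ol L_0$ for $u\in\Z^g$. The associated height is
$h_Q(x)=\sum Q_{ij}\langle x_i,x_j\rangle$.

A positive semi-definite $Q$ is a non-negative rational combination of matrices
$uu^T$, so $\ol L_Q$ is nef. If $Q$ is definite, $L_Q$ is ample. As $E$ has no
C.M., every class in $\mathrm{NS}(E^g)\otimes\Q$ is that of some $L_Q$
\cite[Proposition 5.2.1]{BL}.

At each complex embedding we uniformize $E$ by a lattice of covolume $1$. The
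curvature of $\ol L_Q$ is then
$$\omega_Q=\tfrac{\sqrt{-1}}2\sum Q_{ij}\,dz_i\wedge d\bar z_j.$$
For the identity matrix we write $L$ and $\omega$. Degrees are taken with
respect to $L$, and distances on $E^g(\C)$ with respect to the flat metric
$\omega$.

\subsection{Two classical inequalities}
Let $N,N'$ be nef $\Q$-line bundles on a $d$-dimensional $V\subset E^g$, with
$N^d>0$. Siu's criterion \cite[Theorem 2.2.15]{Laz} says that $N-aN'$ is big for
every rational $a\ge0$ with $N^d>da\,N^{d-1}\cdot N'$. Intersecting with
$L^{d-1}$ gives, on $V$,
\begin{equation}\label{siu}
(N^d)\,(N'\cdot L^{d-1})\le d\,(N^{d-1}\cdot N')\,(N\cdot L^{d-1}).
\end{equation}

Lelong's inequality \cite[Chapter 3, Section 2]{GH} says that for $x\in V(\C)$
and $r$ less than the injectivity radius of $E^g(\C)$,
\begin{equation}\label{lelong}
\int_{V(\C)\cap\{\dist(x,\cdot)<r\}}\omega^d\ge(\pi r^2)^d.
\end{equation}

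\section{The proof of Theorem \ref{main}: The main steps}\label{steps}

For a finite-dimensional subspace $W\subset\cH$ put
$$T(V_K,W,\varepsilon)=\{x\in V_K:\ \|P(x-y)\|\le\varepsilon
\text{ for some projector $P$ and some }y\in W^g\}.$$
The proof has four steps.
\begin{itemize}
\item[(0)] Both parts of the theorem reduce to the non-density of such a set for
$V$ transverse (Proposition \ref{reduce}).
\item[(1)] Finitely many pairs $(P,y)$ suffice (Proposition \ref{net}).
\item[(2)] Certain mixed arithmetic intersection numbers on $V\times V$ are
bounded below by a power of a mixed degree of $V$ (Proposition \ref{mixed}).
\item[(3)] For each projector $P$, the points of $V_K$ with $\|Px\|$ small are
not dense, and the meaning of ``small'' does not depend on $P$ (Proposition
\ref{gap}).
\end{itemize}
Parts (2) and (3) occupy Section \ref{core}.

\medskip\noindent\fbox{Part (0)}

\begin{propo}\label{reduce}
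Let $K\ge0$.
\begin{enumerate}
\item Let $V\times p$ and $\kappa$ be as in Section \ref{weak}, let $W$ be
spanned by the coordinates of $p$, and let $\varepsilon\le\kappa/2$. If
$(x,p)\in S_{d+1}((V\times p)_K,\cO_\varepsilon)$, then $g\ge d+1$ and
$$x\in T(V_K,W,c_p\varepsilon),\qquad\text{where }c_p=2\sqrt g\,(1+K/\kappa).$$
\item Let $W$ be spanned by the coordinates of the points of $\Gamma$. Then
$$S_{d+1}(V_K,\Gamma_\varepsilon)\subset T(V_K,W,\varepsilon).$$
\end{enumerate}
\end{propo}

\begin{proof}
The morphisms to $E$ which vanish on an abelian subvariety $B$ span a
$\Q$-space of dimension $\operatorname{cod}B$. If $\operatorname{cod}B\ge d+1$,
we choose a subspace $U$ of dimension $d+1$ in it.

ii. Let $x=b+\gamma+\xi$ with $b\in B$, $\gamma\in\Gamma$ and
$\|\xi\|\le\varepsilon$. The projector $P$ onto $U$ kills $b$, so
$\|P(x-\gamma)\|=\|P\xi\|\le\varepsilon$.

i. Let $(x,p)\in B+\cO_\varepsilon$. Every
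$u=(u',u'')\in U\subset\Q^g\times\Q^s$ satisfies
$\|u(x,p)\|\le\varepsilon|u|$. By \eqref{kappa},
$$\kappa|u''|\le\|u''(p)\|\le K|u'|+\varepsilon(|u'|+|u''|),$$
whence $|u|\le2(1+K/\kappa)|u'|$. So $u\mapsto u'$ maps $U$ injectively into
$\Q^g$. Let $P$ be the projector onto the image. The $l$-th row of $P$ has norm
at most $1$ and equals $u_l'$ for some $u_l\in U$. Put $y_l=-u_l''(p)\in W$. The
$l$-th coordinate of $Px-y$ is $u_l(x,p)$, so
$\|P(x-y)\|\le\|Px-y\|\le c_p\varepsilon$.
\end{proof}

\noindent\fbox{Part (1)}

\begin{propo}\label{net}
For $0<\varepsilon\le1$, the set $T(V_K,W,\varepsilon)$ is covered by finitely
many sets
$$\{x\in V:\ \|x-y'\|\le2K+1,\ \ \|P'(x-y')\|\le2\varepsilon\},$$
with $P'$ a projector and $y'\in E^g$.
\end{propo}

\begin{proof}
Let $\Omega$ be the set of pairs $(P,y)$ with $P$ a projector, $y\in W^g$ and
$\|y\|\le K+1$. It is a bounded subset of a finite-dimensional normed space.
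Hence it has a finite subset $\Omega'$ such that each $(P,y)\in\Omega$ satisfies
$$(2K+1)|P-P'|+\|y-y'\|\le\varepsilon$$
for some $(P',y')\in\Omega'$.

Let $x\in V_K$ and $\|P(x-y)\|\le\varepsilon$. Replacing $y$ by $Py$, we may
assume that $(P,y)\in\Omega$. With $(P',y')$ as above, $\|x-y'\|\le2K+1$ and
$$\|P'(x-y')\|\le\|P(x-y)\|+|P-P'|\,\|x-y\|+\|y-y'\|\le2\varepsilon.$$
Finally, each $y'\in\cH^g$ is the class of a point of $E^g$.
\end{proof}

\section{The proof of Theorem \ref{main}: Parts (2) and (3)}\label{core}

In this section $V$ is transverse, so $1\le d<g$. Put $\Delta=\deg V$. We write
$a\ll b$ or $b\gg a$ if $a\le c\Delta^Cb$, where $c$ depends only on $E$ and
$g$, $C$ depends only on $g$, and both are effective.

Fix a decomposition of $\Q^g$ into $g$ orthogonal lines, with orthogonal
projections $P_1,\dots,P_g$. \emph{No constant below depends on this choice.}
Put $\ol L_l=\ol L_{P_l}$ and $\omega_l=\omega_{P_l}$. After a real orthogonal
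change of coordinates,
$\omega_l=\frac{\sqrt{-1}}2d\zeta_l\wedge d\bar\zeta_l$. In particular
$\omega_l^2=0$ and $\sum\omega_l=\omega$. A set of indices used as a subscript
denotes the product over that set. The \emph{mixed degrees} of $V$ are the
rational numbers
$$D_J=L_J\cdot V=\int_V\omega_J\in[0,\Delta],\qquad
J\subset\{1,\dots,g\},\quad\#J=d.$$

Let $\delta(x,y)=x-y$. On $X=V\times V$ consider the nef bundles
$$\ol A_l=\pr_1^*\ol L_l,\qquad\ol B_l=\delta^*\ol L_l,$$
with curvatures $\alpha_l$ and $\beta_l$. By the parallelogram law,
\begin{equation}\label{par}
\delta^*\omega_Q\le2(\pr_1^*\omega_Q+\pr_2^*\omega_Q)
\end{equation}
for $Q$ positive semi-definite. So any product of $2d$ forms taken among the
$\alpha_l$, the $\beta_l$, $\pr_1^*\omega$ and $\delta^*\omega$ is a positive
measure on $X(\C)$ of mass $\ll1$.

\subsection{A mixed intersection number}
Fix $J$ with $D=D_J>0$, and an index $i\notin J$. The first lemma is the only
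place where transversality is used.

\begin{lem}\label{mass}
There is $j\in J$ such that the intersection number
$m=A_{J\setminus j}\cdot B_J\cdot B_i$ on $X$ satisfies $m\gg D^2$.
\end{lem}

\begin{proof}
Integrate $\delta^*(\omega_J\wedge\omega_i)$ along the fibres of
$E^g\times V\to E^g$. The result is a semi-positive $(1,1)$-form with constant
coefficients on $E^g$. It represents the push-forward of the algebraic class
$\delta^*(L_J\cdot L_i)$, so it equals $\omega_R$ for a rational positive
semi-definite matrix $R$. In the coordinates $\zeta_l$, the coefficient of
$\omega_i$ in this form is $\int_V\omega_J$. Therefore $\tr R\ge D$. By Fubini's
theorem,
\begin{equation}\label{fub}
A_{J\setminus j}\cdot B_J\cdot B_i=L_{J\setminus j}\cdot L_R\cdot V
\qquad(j\in J).
\end{equation}

The quadratic form $u\mapsto u^*L_0\cdot L^{d-1}\cdot V$ takes positive integer
values on $\Z^g\setminus0$, since no such $u$ is constant on $V$. Its matrix $G$
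is thus positive definite with entries in $\frac12\Z$, and $\tr G=\Delta$. As
$\det G\ge2^{-g}$, all eigenvalues of $G$ are at least $2^{-g}\Delta^{1-g}$.
Hence
$$L_R\cdot L^{d-1}\cdot V=\tr(GR)\gg D.$$

Apply \eqref{siu} to $N=\sum_{l\in J}L_l$ and $N'=L_R$. We have
$N^d\cdot V=d!\,D$ and $N\cdot L^{d-1}\cdot V\le\Delta$. Moreover $d\,N^{d-1}$
is numerically equivalent to $d!\sum_{j\in J}L_{J\setminus j}$. We obtain
$$\sum_{j\in J}L_{J\setminus j}\cdot L_R\cdot V\ \ge\
\frac D\Delta\,(L_R\cdot L^{d-1}\cdot V)\gg D^2,$$
and \eqref{fub} concludes the proof.
\end{proof}

Fix such a $j$, and let $\ol\Theta=\ol A_{J\setminus j}\cdot\ol B_J$, with
curvature form $\theta=\alpha_{J\setminus j}\wedge\beta_J$. At each complex
embedding we compare the measures
$$\nu_1=\alpha_j\wedge\theta,\qquad\nu_2=\beta_i\wedge\theta$$
on $X(\C)$. The form $\alpha_J$ already has top degree on the first factor, so
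$\nu_1=\mu\otimes\mu$ with $\mu=\omega_J|_V$. Thus $\nu_1$ has mass $D^2$, while
$\nu_2$ has mass $m$. Put
$$\lambda=m/D^2\ll D^{-2},$$
so that $\lambda\nu_1$ and $\nu_2$ have the same mass.

\begin{lem}\label{diag}
There is a family $\chi=(\chi_\sigma)$ of smooth functions, as in Section
\ref{adelic}, such that at every embedding
$$\int\chi\,(\lambda\nu_1-\nu_2)\gg D^{2d+2},\qquad
\Bigl|\int\chi\,dd^c\chi\wedge\theta\Bigr|\ll D^{-2}.$$
\end{lem}

\begin{proof}
Fix once and for all a smooth $\rho:\R\to[0,1]$ equal to $1$ on $[0,1]$ and to
$0$ on $[4,\infty)$. Let $2r$ be less than the injectivity radii of the finitely
many conjugates of $E$, and put
$$\chi(x,y)=\rho\bigl(\dist(x,y)^2/r^2\bigr).$$
Then $\pm dd^c\chi\ll r^{-2}\delta^*\omega$, so
$\bigl|\int\chi\,dd^c\chi\wedge\theta\bigr|\ll r^{-2}$.

Take a maximal set of points of $V(\C)$ at mutual distances at least $r/2$, and
let $n$ be their number. The open balls of radius $r/4$ around them are
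disjoint, so $n\ll r^{-2d}$ by \eqref{lelong}. The balls of radius $r/2$ cover
$V(\C)$, which is therefore a disjoint union of $n$ Borel sets $U_1,\dots,U_n$
of diameter at most $r$. By Cauchy--Schwarz and Lemma \ref{mass},
\begin{equation}\label{low}
\lambda\int\chi\,\nu_1\ \ge\ \lambda\sum_l\mu(U_l)^2\ \ge\
\frac{\lambda D^2}n=\frac mn\gg D^2r^{2d}.
\end{equation}

On the other hand $\nu_2\le\pr_1^*\omega^{d-1}\wedge\delta^*\omega^{d+1}$.
Expanded in the standard coordinates of $E^g$, the right side is a sum of
measures $F^*\mathrm{vol}$. Here $\mathrm{vol}$ is the Haar probability measure
of $E^{d-1}\times E^{d+1}$, and $F$ sends $(x,y)\in X$ to $d-1$ coordinates of
$x$ and $d+1$ coordinates of $x-y$. The direct image of $F^*\mathrm{vol}$ under
$F$ is $(\deg F)\,\mathrm{vol}$, and the sum of these degrees is the total mass,
which is $\ll1$. Each $F$ maps the support of $\chi$ into the product of
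$E^{d-1}$ with $d+1$ discs of radius $2r$. Hence
\begin{equation}\label{up}
\int\chi\,\nu_2\ll r^{2d+2}.
\end{equation}

Now take $r=D/(c\Delta^C)$, with $c$ and $C$ large enough. Then $r$ is
admissible because $D\le\Delta$, and the upper bound \eqref{up} is at most half
the lower bound \eqref{low}. Both claims follow.
\end{proof}

\begin{propo}\label{mixed}
If $D_J>0$ and $i\notin J$, then
$\ol A_J\cdot\ol B_J\cdot\ol B_i\gg D_J^{4d+8}$.
\end{propo}

\begin{proof}
For $\tau>0$ let $\ol M=\ol B_i-\lambda\ol A_j-\ol\cO(\tau\chi)$. We have
$M\cdot\Theta=m-\lambda D^2=0$ and $A_j\cdot\Theta=D^2>0$. So Theorem
\ref{hodge} gives $\ol M^{\,2}\cdot\ol\Theta\le0$. Expand the square and drop
the non-negative terms $\ol B_i^{\,2}\cdot\ol\Theta$ and
$\lambda^2\ol A_j^{\,2}\cdot\ol\Theta$. By \eqref{Of}, with integrals averaged
over the embeddings,
$$2\lambda\,\ol A_j\cdot\ol B_i\cdot\ol\Theta\ \ge\
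2\tau\int\chi\,(\lambda\nu_1-\nu_2)+\tau^2\int\chi\,dd^c\chi\wedge\theta.$$
By Lemma \ref{diag} the right side is at least $2\tau a-\tau^2b$, for some
$a\gg D^{2d+2}$ and $0<b\ll D^{-2}$. For $\tau=a/b$ this is
$a^2/b\gg D^{4d+6}$. It remains to note that
$\ol A_j\cdot\ol\Theta=\ol A_J\cdot\ol B_J$ and $\lambda\ll D^{-2}$.
\end{proof}

\subsection{The essential minimum}
Let $P$ be a projector. Choose the orthogonal lines so that
$P=P_1+\dots+P_{d+1}$, which is possible by Gram--Schmidt over $\Q$.

\begin{propo}\label{essmin}
Let $t\in(0,1]$ be rational and let $Q=P+t(1-P)$. There is a set $J$ with
$$D_J\gg t^d\qquad\text{and}\qquad\ess(V,\ol L_Q)\gg D_J^{4d+6}.$$
\end{propo}

\begin{proof}
Write $Q=\sum w_lP_l$, with $w_l=1$ for $l\le d+1$ and $w_l=t$ otherwise. Then
$L_Q^d\cdot V=d!\sum_Jw_JD_J$. Choose $J$ with $w_JD_J$ maximal, so that
\begin{equation}\label{dom}
t^d\Delta\le L_Q^d\cdot V\ll w_JD_J\le D_J.
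\end{equation}
This is the first claim. Since $J$ has only $d$ elements, \emph{there is an
index $i\le d+1$ outside $J$}. For this index $w_i=1$.

Consider on $X$ the nef bundle
$$\ol N=\pr_1^*\ol L_Q+\delta^*\ol L_Q=\sum_lw_l(\ol A_l+\ol B_l).$$
The bundle $N$ is ample, as $(x,y)\mapsto(x,x-y)$ is an automorphism of
$E^g\times E^g$. All terms in the expansion of $\ol N^{\,2d+1}$ are
non-negative. Keeping one of them, we get from Proposition \ref{mixed}
$$\ol N^{\,2d+1}\ge w_J^2\,w_i\ \ol A_J\cdot\ol B_J\cdot\ol B_i
\gg w_J^2D_J^{4d+8}.$$
By \eqref{par} and \eqref{dom},
$$N^{2d}\le3^{2d}\binom{2d}{d}(L_Q^d\cdot V)^2\ll w_J^2D_J^2.$$
Theorem \ref{zhang} now yields $\ess(X,\ol N)\gg D_J^{4d+6}$. Finally,
$h_{\ol N}(x,y)\le3h_Q(x)+2h_Q(y)$, and the square of a dense subset of $V$ is
dense in $X$. So $\ess(X,\ol N)\le5\ess(V,\ol L_Q)$.
\end{proof}

\subsection{Non-density for one projector}
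A non-zero mixed degree can be arbitrarily small. However, there are only
$\binom gd$ mixed degrees and they do not depend on $t$. So we can choose $t$ in
a gap between them.

\begin{propo}\label{gap}
There are effective $c=c(E,g)$ and $C=C(g)$ such that, for $K\ge0$ and
$$\varepsilon_1(K)=\bigl(c\,(K+1)\Delta\bigr)^{-C}\le1,$$
the set $\{x\in V_K:\|Px\|\le\varepsilon_1(K)\}$ is not Zariski dense in $V$ for
any projector $P$.
\end{propo}

\begin{proof}
Let $e=4d+6$. Choose $c_1$ with $1\le c_1\ll1$ so that the conclusions of
Proposition \ref{essmin} read $D_J\ge t^d/c_1$ and
$\ess(V,\ol L_Q)\ge D_J^{e}/c_1$. Put $q=\binom gd$ and
$$t_0=\bigl\lceil2c_1(K^2+1)\bigr\rceil^{-2},\qquad
t_{n+1}=t_n^{2e(d+1)}\quad(0\le n<q).$$
The $q+1$ intervals $\bigl[t_n^{d+1},t_n^{1/(2e)}\bigr)$ are disjoint. One of
them therefore contains no mixed degree. Let $t$ be the corresponding $t_n$, and
apply Proposition \ref{essmin} with this $t$. The set $J$ it provides has
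$D_J\ge t^d/c_1\ge t^{d+1}$, and hence $D_J\ge t^{1/(2e)}$. Thus
$$\ess(V,\ol L_Q)\ge\sqrt t/c_1.$$
If $x\in V_K$ and $\|Px\|^2\le t_q$, then
$$h_Q(x)\le\|Px\|^2+t\|x\|^2\le t(K^2+1)\le\sqrt t/(2c_1).$$
Such points are not dense. The number $\sqrt{t_q}$ does not depend on $P$, and
it is at least $\varepsilon_1(K)$ for suitable $c$ and $C$.
\end{proof}

\section{The proof of Theorem \ref{main}: Conclusion}\label{end}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $V\subsetneq E^g$ be transverse and put
$\varepsilon_2=\frac12\varepsilon_1(2K+1)$. Each translate $V-y'$ is transverse
of degree $\deg V$. Applied to these translates, Proposition \ref{gap} shows
that the finitely many sets of Proposition \ref{net}, with
$\varepsilon=\varepsilon_2$, are not dense in $V$. Hence
$T(V_K,W,\varepsilon_2)$ is not dense in $V$, for every finite-dimensional $W$.

Part ii.\ follows by Proposition \ref{reduce} ii., with
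$\varepsilon=\varepsilon_2$. Enlarging $c$ gives the value \eqref{eps}.

For part i.\ we may assume, by Section \ref{weak}, that the variety is
$V\times p\subset E^g\times E^s$. If $g\le d$, Proposition \ref{reduce} i.\
shows that the set is empty for $\varepsilon=\kappa/2$. Otherwise $V$ is a
proper transverse subvariety of $E^g$. For
$\varepsilon=\min(\kappa/2,\varepsilon_2/c_p)$ the same proposition gives
$$S_{d+1}((V\times p)_K,\cO_\varepsilon)\subset T(V_K,W,\varepsilon_2)\times p,$$
and the right side is not dense in $V\times p$.
\end{proof}

\begin{remark}
In \cite{V09} the denominators of the projector are cleared. This creates
varieties of unbounded degree, and a nearly optimal Bogomolov exponent is needed
to compensate. Here $V$ stays fixed and only the polarization moves, within a
bounded set, so any exponent in Proposition \ref{mixed} would do. We have made
no attempt to keep $C$ small, and the argument does not recover Galateau's
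bound.
\end{remark}

\end{document}
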